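\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Hgot}{\mathfrak{H}}
\newcommand{\ftt}{\mathtt{f}}
\newcommand{\ptt}{\mathtt{p}}
\newcommand{\qtt}{\mathtt{q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete harmonic mappings with prescribed coordinates]
{A short construction of complete harmonic mappings and minimal immersions with prescribed coordinates}
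\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alarc\'on, Fern\'andez and L\'opez: by adding two coordinates to a non-constant harmonic map from an open Riemann surface into $\R^{N-2}$, one can obtain a weakly complete harmonic map into $\R^N$ with any given Hopf differential, and in particular a complete conformal minimal immersion.

The proof covers the general form of the theorem, with approximation and with prescribed periods and zeros, and it removes the linear independence hypothesis. The period problem is reduced to one quadratic equation on each edge of a graph. The only approximation theorem used is Runge's.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns harmonic mappings of open Riemann surfaces into $\R^N$ for which the Hopf differential and all but two coordinates are given in advance. Our aim is a simple proof of the following result of Alarc\'on, Fern\'andez and L\'opez \cite{AFL2} (see Corollary \ref{co:harmonic}).

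\begin{quote}
{\bf Theorem A.} {\em Let $\Hgot$ be a holomorphic quadratic differential on an open Riemann surface $\Ncal$, and let $h:\Ncal\to\R^{N-2}$, $N\geq3$, be harmonic and non-constant. Then there are harmonic functions $X_1,X_2$ on $\Ncal$ such that $X=(X_1,X_2,h)$ is weakly complete and has Hopf differential $\Hgot$.}
\end{quote}

The Hopf differential of $X$ is $\sum_j(\partial X_j)^2$, and weak completeness means that $\sum_j|\partial X_j|^2$ is a complete Riemannian metric. The case $\Hgot=0$, which for $N=3$ had been obtained in \cite{AF,AFL1}, reads as follows (see Corollary \ref{co:minimal}).

\begin{quote}
{\bf Theorem B.} {\em Every non-constant harmonic map $\Ncal\to\R^{N-2}$ consists of the last $N-2$ coordinates of a complete conformal minimal immersion $\Ncal\to\R^N$.}
\end{quote}

Both statements, and the applications to Gauss maps and embedded surfaces in \cite{AFL2}, come from the main theorem of that paper, \cite[Theorem 4.4]{AFL2}. It provides holomorphic $1$-forms $\psi_1,\psi_2$ with prescribed $\psi_1^2+\psi_2^2$, periods and common zeros, together with approximation and completeness. We prove it in full as Theorem \ref{th:main}.

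Since the product of the forms $\psi_1\mp i\psi_2$ is given, one looks for them in the shape $(e^f\alpha,e^{-f}\beta)$, with $\alpha,\beta$ fixed and $f$ holomorphic. The difficulty is to control their periods. In \cite{AFL2}, which builds on \cite{AL}, this takes three separate arguments:
\begin{enumerate}[(1)]
\item The linearized period map is shown to be onto. This needs a linear independence condition, which must be kept throughout the recursion.
\item The topology is added one handle at a time, and data with prescribed integrals are constructed on each new arc.
\item A Mergelyan type theorem with control of divisors is applied on regions with arcs attached.
\end{enumerate}
The later treatment by Alarc\'on, Forstneri\v c and L\'opez (\cite{AFoL1} and \cite[Section 3.7]{AFoL3}; see also the survey \cite{AFo}) carries out this plan with period dominating sprays, convex integration and the Oka principle. The parametric version in \cite[Lemma 2.2]{ALa} also relies on linear independence to solve the period problem. These methods give further results, such as interpolation and dependence on parameters, which we do not consider.

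Here (1) and (2) are replaced by a single computation. If $f$ is a step function supported on two short adjacent pieces of an arc, then prescribing the integrals of $e^f\alpha$ and $e^{-f}\beta$ over the arc is a {\em quadratic equation in one unknown} (Lemma \ref{lem:quad}). So exact solutions always exist and are isolated. Isolated solutions survive perturbation by Rouch\'e's theorem in $\C^k$, whether or not they are simple. Thus the period map is never differentiated, no independence condition appears, and all the handles of a compact region are treated at once. In place of (3) we only need to approximate characteristic functions of arcs, and Runge's theorem suffices for that.

Several ideas are borrowed. For a single $1$-form, the multiplier $e^f$ and the use of step functions go back to Gunning and Narasimhan \cite{GN} (see also \cite{KS}). Step multipliers also appear in \cite[Section 2]{AFoL2}, where they give approximate periods that a spray then corrects. The pair $(e^f\alpha,e^{-f}\beta)$ is the L\'opez--Ros type deformation \cite{LR} used in \cite{AFL2}, and the final passage to the limit is the usual one. Completeness is obtained by the method of Jorge and Xavier \cite{JX}. We merely replace their labyrinth by one spiral strip, a shape familiar from classical function theory.

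Section \ref{sec:preli} lists the classical results that we quote and settles the topology. Section \ref{sec:approx} solves the period problem on a compact region. Section \ref{sec:main} deals with completeness and proves the theorems.

\section{Preliminaries}\label{sec:preli}

Throughout, $\Ncal$ is a connected open Riemann surface. For $S\subset\Ncal$ we write $\Ocal(S)$ and $\Omega(S)$ for the functions and $1$-forms holomorphic near $S$, and $\chi_S$ for the characteristic function of $S$. A compact set $S$ is {\em Runge} if no component of $\Ncal-S$ is relatively compact. A {\em region} is a compact topological subsurface with boundary, not necessarily connected. We call it {\em regular} if its boundary is piecewise smooth. As is well known, $\Ncal$ can be exhausted by smoothly bounded Runge regions, and any Runge region becomes one of these after a suitable, arbitrarily thin collar is attached.

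We quote four classical theorems. For the first three see \cite{BS} and \cite[\S\S25, 26, 28]{Fo}, and for the last see \cite[\S10]{Ch}.
\begin{enumerate}[({F}1)]
\item (Runge) If $S$ is a Runge compact set, every function in $\Ocal(S)$ is a uniform limit on $S$ of functions in $\Ocal(\Ncal)$.
\item (Weierstrass) Every finite effective divisor on $\Ncal$ is the divisor of a function in $\Ocal(\Ncal)$, and also of a form in $\Omega(\Ncal)$.
\item (Behnke--Stein) Every homomorphism $H_1(\Ncal,\Z)\to\C$ is the period homomorphism of a form in $\Omega(\Ncal)$.
\item (Rouch\'e) Let $F_n:\C^k\to\C^k$ be holomorphic maps converging locally uniformly to $F$. Suppose that the center $z_0$ of a closed ball $B$ is the only zero of $F$ in $B$. Then $B\cap F_n^{-1}(0)$ is finite and non-empty for large $n$.
\end{enumerate}
In the situation of (F4) it follows that, for large $n$, the maps $F_n$ have isolated zeros $z_n\to z_0$, and that $z_0$ is itself an isolated zero of $F_n$ if $F_n(z_0)=0$.

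The topology we need comes from the standard collapsing argument.

\begin{lemma}\label{lem:graph}
Let $K,L$ be regular Runge regions with $K\subset L^\circ$.
\begin{enumerate}[{\rm (a)}]
\item There is a finite graph $G\subset L$ with smooth edges such that $G$ and $K\cup G$ are Runge and are deformation retracts of $L$, and each edge either lies in $K$ or has at most its endpoints in $K$.
\item Every homomorphism from $H_1(K,\Z)$ to an abelian group extends to $H_1(\Ncal,\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $\Ncal$ smoothly so that $K$ and $L$ are subcomplexes. Suppose that a finite Runge subcomplex $S\supset K$ has a triangle not in $K$. The component of $\Ncal-K$ containing its interior is not relatively compact, so it also meets a triangle not in $S$. Hence some edge $e\not\subset K$ lies between a triangle $\Delta\subset S$ and a triangle not in $S$. Deleting the interiors of $\Delta$ and $e$ leaves a deformation retract of $S$ that contains $K$. It is still Runge, because the deleted set is connected to $\Ncal-S$.

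Starting from $L$, repeat this until all remaining triangles lie in $K$, and call the result $S_1$. Then continue, with the empty set in the role of $K$, until a graph $G$ is left. The second stage deletes only simplices of $K$, so $S_1=K\cup G$. This proves (a).

Since $K\cup G$ has no triangles outside $K$, every simplicial $1$-cocycle on $K$ extends by zero to a cocycle on $K\cup G$. So homomorphisms extend from $H_1(K,\Z)$ to $H_1(L,\Z)$. Repeating this along an exhaustion gives (b).
\end{proof}

\subsection{Harmonic maps and minimal surfaces in $\R^N$}

A {\em conformal metric with isolated singularities} is locally $\lambda|dz|^2$, where $\lambda\geq0$ is continuous and its zeros, if any, are isolated. It is {\em complete} if every divergent path has infinite length. For a harmonic map $X:\Ncal\to\R^N$ put
\[
Q_X=\sum_{j=1}^N(\partial X_j)^2,\qquad \Gamma_X=\sum_{j=1}^N|\partial X_j|^2,\qquad \ptt_X(\gamma)=\im\int_\gamma\partial X\quad(\gamma\in H_1(\Ncal,\Z)).
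\]
The map is {\em weakly complete} if $\Gamma_X$ is complete and has no zeros. If moreover $Q_X=0$, then $X$ is a complete conformal minimal immersion and $\ptt_X$ is its flux. The map is {\em full} if its image lies in no affine hyperplane, that is, if the forms $\partial X_j$ are linearly independent over $\R$.

\section{The Approximation Lemma}\label{sec:approx}

We first solve the period problem on an arc with step functions, and then approximate step functions by holomorphic ones. Lemma \ref{lem:ap} combines the two.

\begin{lemma}\label{lem:quad}
Let $E\subset\Ncal$ be an oriented smooth compact arc, let $\alpha,\beta\in\Omega(E)$ have finitely many zeros on $E$, and let $(a,b)\in\C^2$. Then there are compact arcs $I,J$ in the interior of $E$ such that the set of $(s,t)\in\C^2$ with
\begin{equation}\label{eq:arc}
\int_E e^{s\chi_I+t\chi_J}\alpha=a,\qquad \int_E e^{-s\chi_I-t\chi_J}\beta=b
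\end{equation}
is non-empty and discrete.
\end{lemma}

\begin{proof}
Near an interior point of $E$ where neither form vanishes, the integrals of $\alpha$ and $\beta$ over every subarc are small and non-zero. So for a short enough arc $H$ there,
\[
A:=\Big(a-\int_E\alpha\Big)+\int_H\alpha\neq0,\qquad B:=\Big(b-\int_E\beta\Big)+\int_H\beta\neq0,
\]
whether or not the terms in parentheses vanish. Cut $H$ into two arcs $I,J$ and set
\[
x=e^s\int_I\alpha,\qquad y=e^t\int_J\alpha,\qquad c=\int_I\alpha\int_I\beta\neq0,\qquad d=\int_J\alpha\int_J\beta\neq0.
\]
Then \eqref{eq:arc} says that $x+y=A$ and $c/x+d/y=B$. Equivalently, $y=A-x$ and
\[
Bx(A-x)=c(A-x)+d\,x.
\]
This equation has degree two, and neither $0$ nor $A$ is a root. It therefore gives one or two solutions $(x,y)\in(\C-\{0\})^2$. Since $(s,t)\mapsto(x,y)$ is a covering of $(\C-\{0\})^2$, the lemma follows.
\end{proof}

The next proof transplants the familiar approximation of the sign of $x$ by $x/\sqrt{x^2+\delta}$.

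\begin{lemma}\label{lem:step}
Let $S$ be a Runge compact set and $I\subset S$ a compact arc with endpoints $P_1,P_2$. Assume that, in a neighborhood of $I$, the set $S$ is a smooth open arc. Then there is a sequence in $\Ocal(\Ncal)$ that is uniformly bounded on $S$ and converges to $\chi_I$ uniformly on compact subsets of $S-\{P_1,P_2\}$.
\end{lemma}

\begin{proof}
The function $\sigma=2\chi_I-1$ is locally constant on $S'=S-\{P_1,P_2\}$. By (F2), take $\zeta_j\in\Ocal(\Ncal)$ with a simple zero at $P_j$ and no other zero. Scale it so that $d\zeta_j$ is positive on the tangent vector at $P_j$ pointing into $I$. On $S'$ we have $|\arg(\sigma\zeta_j)|<\pi/4$ near $P_j$, and $|\zeta_j|$ is bounded below elsewhere. Hence $\re(1+\delta/\zeta_j^2)>1/2$ on $S-\{P_j\}$ for small $\delta>0$. Using principal square roots, put
\[
\sigma_\delta=\sigma\,(1+\delta/\zeta_1^2)^{-1/2}(1+\delta/\zeta_2^2)^{-1/2}.
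\]
Then $|\sigma_\delta|\leq2$ on $S'$, and $\sigma_\delta\to\sigma$ uniformly on compact subsets of $S'$ as $\delta\to0$. The formula defines a holomorphic function near $S'$. Where $|\arg(\sigma\zeta_j)|<\pi/4$ we have
\[
\sigma\,(1+\delta/\zeta_j^2)^{-1/2}=\zeta_j\,(\zeta_j^2+\delta)^{-1/2},
\]
and the right-hand side is holomorphic at $P_j$. Thus $\sigma_\delta\in\Ocal(S)$. Now approximate $(1+\sigma_\delta)/2$ to within $\delta$ on $S$ by (F1), and let $\delta\to0$.
\end{proof}

Let $\alpha,\beta\in\Omega(\Ncal)$ be forms, neither identically zero, and let $\qtt:H_1(\Ncal,\Z)\to\C^2$ be a homomorphism. Write
\[
\omega_f=(e^f\alpha,\;e^{-f}\beta).
\]
We say that $f\in\Ocal(K)$ is a {\em solution on $K$} if $\int_\gamma\omega_f=\qtt(\gamma)$ for every closed curve $\gamma$ in $K$.

\begin{lemma}\label{lem:ap}
Let $K,L$ be regular Runge regions with $K\subset L^\circ$. Every solution $f$ on $K$ is a uniform limit on $K$ of functions in $\Ocal(\Ncal)$ that are solutions on $L$.
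\end{lemma}

\begin{proof}
Take $G$ from Lemma \ref{lem:graph} and orient its edges. Call an edge {\em inner} if it lies in $K$, and {\em outer} otherwise. By (F3) there is $\Xi\in\Omega(\Ncal)^2$ with periods $\qtt$, and then $\omega_f-\Xi=dU$ on $K$ for some $U:K\to\C^2$. Set $U=0$ at the vertices of $G$ outside $K$. For an edge $E$ from $P$ to $Q$ and a bounded measurable function $g$ on $E$, put
\[
\Pcal_E(g)=\int_E(\omega_g-\Xi)-U(Q)+U(P)\in\C^2.
\]
Let $\Pcal'$ be the list of the $\Pcal_E$ over the inner edges and $\Pcal''$ the list over the outer edges. Either list may be empty. We have $\Pcal'(f)=0$. If $g\in\Ocal(\Ncal)$ satisfies $\Pcal'(g)=0$ and $\Pcal''(g)=0$, then $\omega_g-\Xi$ has no periods on $G$, so $g$ is a solution on $L$.

Write $z\cdot u=\sum_jz_ju_j$. If $g_n\to g$ and $u_n\to u$ boundedly and almost everywhere on $E$, then the entire maps $z\mapsto\Pcal_E(g_n+z\cdot u_n)$ converge locally uniformly to $z\mapsto\Pcal_E(g+z\cdot u)$, by dominated convergence. This justifies each use of (F4) below.

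\begin{claim}\label{cl:inner}
Let $k$ be the number of inner edges. There are $u\in\Ocal(\Ncal)^{2k}$ and $g\in\Ocal(\Ncal)$, with $g$ as close to $f$ on $K$ as we wish, such that $0$ is an isolated zero of the map $\C^{2k}\to\C^{2k}$, $z\mapsto\Pcal'(g+z\cdot u)$.
\end{claim}

\begin{proof}
On each inner edge $E$ apply Lemma \ref{lem:quad} to the pair $\omega_f$, with the value $(a,b)$ that corresponds to $\Pcal_E=0$. Let $\chi'$ be the list of the $2k$ resulting characteristic functions. The map $z\mapsto\Pcal'(f+z\cdot\chi')$ is a product of $k$ maps $\C^2\to\C^2$ with discrete zero sets, so its zero $z=0$ is isolated.

Approximate $\chi'$ by $u\in\Ocal(\Ncal)^{2k}$ using Lemma \ref{lem:step} with $S=G$. Then $0$ is still a zero of $z\mapsto\Pcal'(f+z\cdot u)$, and by (F4) we can fix $u$ so that this zero is isolated. Next, (F1) gives $f_n\in\Ocal(\Ncal)$ converging to $f$ uniformly on $K$. By (F4) the maps $z\mapsto\Pcal'(f_n+z\cdot u)$ have isolated zeros $z_n\to0$. Take $g=f_n+z_n\cdot u$ with $n$ large.
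\end{proof}

Now apply Lemma \ref{lem:quad} in the same way to $\omega_g$ on each outer edge. This gives a list $\chi''$ of characteristic functions of arcs disjoint from $K$, two for each outer edge, and an isolated zero $w_0$ of $w\mapsto\Pcal''(g+w\cdot\chi'')$. The point $(0,w_0)$ is an isolated zero of
\[
(z,w)\longmapsto(\Pcal',\Pcal'')(g+z\cdot u+w\cdot\chi'').
\]
Indeed, the first component does not depend on $w$. So a nearby zero has $z=0$ by Claim \ref{cl:inner}, and then $w=w_0$.

Lemma \ref{lem:step} with $S=K\cup G$ gives lists $v_n$ of functions in $\Ocal(\Ncal)$ that tend to $\chi''$ boundedly and almost everywhere on $G$, and to $0$ uniformly on $K$. By (F4) there are $(z_n,w_n)\to(0,w_0)$ such that, for large $n$, both $\Pcal'$ and $\Pcal''$ vanish at
\[
g+z_n\cdot u+w_n\cdot v_n\in\Ocal(\Ncal).
\]
These functions are solutions on $L$, and they converge to $g$ uniformly on $K$.
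\end{proof}

\section{Main Results}\label{sec:main}

Completeness will be obtained by making $\re f$ large on certain discs. Discs carry no periods, so Lemma \ref{lem:ap} allows this.

\begin{lemma}\label{lem:spiral}
Let $K,L$ be smoothly bounded Runge regions with $K\subset L^\circ$. Let $\alpha\in\Omega(\Ncal)$ be not identically zero, let $\Ical$ be a conformal metric on $\Ncal$ with isolated singularities, and let $R>0$. Then there are $T\in\R$ and a finite union $D\subset L^\circ-K$ of disjoint closed discs such that
\begin{enumerate}[{\rm (a)}]
\item $K\cup D$ is a regular Runge region, and
\item if $f\in\Ocal(\Ncal)$ and $\re f\geq T$ on $D$, then every path from $K$ to $\partial L$ has length at least $R$ in the metric $|e^f\alpha|^2+\Ical$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint closed annuli in $L^\circ-K$, one parallel to each boundary curve of $K$, containing no zero of $\alpha$ or $\Ical$. Every path from $K$ to $\partial L$ crosses one of them. On each annulus take smooth coordinates $(x,y)\in[0,1]\times\R/\Z$. Choose $C>0$ with $|dy|\leq C\sqrt{\Ical}$ on all the annuli, and put
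\[
t=(CR+1)x-y\in\R/\Z,\qquad D=\{t\in[0,1/2]\}.
\]
In each annulus $D$ is a spiral strip, which is a rectangle in the coordinates $(x,t)$. Removing finitely many disjoint closed discs disconnects no component of $\Ncal-K$, so (a) holds.

Choose $T$ so that $e^T|\alpha|\geq2R\,|dt|$ on $D$. Let $\gamma$ cross an annulus from $x=0$ to $x=1$. If $\int_\gamma|dy|\geq CR$, then its $\Ical$-length is at least $R$. Otherwise a lift of $t$ increases by more than $1$ along $\gamma$. Then $\int_{\gamma\cap D}|dt|\geq1/2$, and so $\int_\gamma|e^f\alpha|\geq R$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{th:main}
Let $M\subset\Ncal$ be a Runge region, $\Ical$ a conformal metric on $\Ncal$ with isolated singularities, $\Theta$ a holomorphic quadratic differential on $\Ncal$, and $\ftt=(\ftt_1,\ftt_2):H_1(\Ncal,\Z)\to\C^2$ a homomorphism. Let $\Phi=(\phi_1,\phi_2)\in\Omega(M)^2$ satisfy $\phi_1^2+\phi_2^2=\Theta$ on $M$ and $\int_\gamma\Phi=\ftt(\gamma)$ for all closed curves $\gamma$ in $M$. Assume one of the following:
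\begin{enumerate}[{\rm (A)}]
\item $\Theta\not\equiv0$.
\item $\Theta\equiv0$, $\phi_1$ has finitely many zeros in $M$, and $(\phi_2,\ftt_2)=\kappa(\phi_1,\ftt_1)$ for some $\kappa\in\{i,-i\}$.
\end{enumerate}
Then there is $\Psi=(\psi_1,\psi_2)\in\Omega(\Ncal)^2$ such that
\begin{enumerate}[{\rm ({T}1)}]
\item $\Psi$ is uniformly as close to $\Phi$ on $M$ as we wish,
\item $\psi_1^2+\psi_2^2=\Theta$,
\item $\int_\gamma\Psi=\ftt(\gamma)$ for all $\gamma\in H_1(\Ncal,\Z)$,
\item the metric $|\psi_1|^2+|\psi_2|^2+\Ical$ is complete, and its singularities are the zeros of $|\phi_1|^2+|\phi_2|^2+\Ical$ in $M$, and
\item $\Psi$ vanishes exactly at the zeros of $\Phi$ in $M$, and to the same order.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (B) we may assume $\kappa=i$, by changing the sign of all second components. In both cases $\eta=\phi_1-i\phi_2$ has finitely many zeros in $M$. Attach a thin collar to $M$ to get a smoothly bounded Runge region $K_0$ on which the hypotheses still hold and $\eta$ has no further zeros.

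\smallskip
{\em Reduction to the setting of Section \ref{sec:approx}.} By (F2), take $\theta\in\Omega(\Ncal)$ whose divisor is that of $\eta$ in $M$. We adjust its winding numbers in the usual way (compare \cite[Section 3]{FO}). The periods of $d\log(\eta/\theta)$ on $K_0$ lie in $2\pi i\Z$. By Lemma \ref{lem:graph}(b) and (F3), they agree on $K_0$ with those of a form $\tau\in\Omega(\Ncal)$ all of whose periods lie in $2\pi i\Z$. Then $\alpha=\theta\exp\int\tau$ belongs to $\Omega(\Ncal)$ and has no zeros outside $M$, and $\eta/\alpha$ has a logarithm $f_0\in\Ocal(K_0)$. Thus
\begin{equation}\label{eq:phi}
\phi_1-i\phi_2=e^{f_0}\alpha,\qquad \phi_1+i\phi_2=e^{-f_0}\,\Theta/\alpha\qquad\text{on }K_0.
\end{equation}
In particular $\Theta/\alpha$ is holomorphic on all of $\Ncal$.

Put $\qtt_1=\ftt_1-i\ftt_2$. In case (A) put $\beta=\Theta/\alpha$ and $\qtt_2=\ftt_1+i\ftt_2$. In case (B) the second form is only a placeholder: put $\beta=\alpha$, and let $\qtt_2$ extend the periods of $e^{-f_0}\alpha$ on $K_0$, by Lemma \ref{lem:graph}(b). In both cases $f_0$ is a solution on $K_0$ for the data $\alpha$, $\beta$ and $\qtt=(\qtt_1,\qtt_2)$.

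\smallskip
{\em The recursion.} Fix $0<\varepsilon<1$ and exhaust $\Ncal$ by smoothly bounded Runge regions $K_n$ with $K_{n-1}\subset K_n^\circ$, $n\geq1$. Let $D_n,T_n$ be given by Lemma \ref{lem:spiral} for $K_{n-1}$, $K_n$ and $R=n$. Suppose that $f_{n-1}$ is a solution on $K_{n-1}$. The function equal to $f_{n-1}$ near $K_{n-1}$ and to $T_n+1$ near $D_n$ is a solution on $K_{n-1}\cup D_n$. So Lemma \ref{lem:ap} gives a solution $f_n\in\Ocal(\Ncal)$ on $K_n$ with
\[
|f_n-f_{n-1}|<2^{-n}\varepsilon\ \text{ on }K_{n-1},\qquad |f_n-T_n-1|<2^{-n}\varepsilon\ \text{ on }D_n.
\]
The $f_n$ converge locally uniformly to a function $f\in\Ocal(\Ncal)$. The pair $\omega_f$ has periods $\qtt$ on $\Ncal$, $|f-f_0|<\varepsilon$ on $K_0$, and $\re f\geq T_n$ on $D_n$ for every $n$. A divergent path runs from $K_{n-1}$ to $\partial K_n$ for all large $n$, so $|e^f\alpha|^2+\Ical$ is complete.

\smallskip
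{\em Conclusion.} In both cases define $\Psi$ by
\[
\psi_1-i\psi_2=e^f\alpha,\qquad \psi_1+i\psi_2=e^{-f}\,\Theta/\alpha.
\]
Multiplying these equations gives (T2). The two forms have periods $\ftt_1-i\ftt_2$ and $\ftt_1+i\ftt_2$; in case (B) the second form and $\ftt_1+i\ftt_2$ are both zero. This is (T3). By \eqref{eq:phi},
\[
\psi_1\mp i\psi_2=e^{\pm(f-f_0)}(\phi_1\mp i\phi_2)\qquad\text{on }M.
\]
This gives (T1) for small $\varepsilon$. It also gives (T5), since $\alpha$ has no zeros outside $M$. Finally, (T4) follows from (T5) and the inequality $|\psi_1|^2+|\psi_2|^2\geq\frac12|e^f\alpha|^2$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.4]{AFL2}, condition (A) asks that $\phi_1,\phi_2$ be linearly independent, which on a connected region forces $\Theta\not\equiv0$. Theorem \ref{th:main} in fact covers all data for which its conclusion can hold. Indeed, if $\Theta\equiv0$ then (T2) gives $\psi_2=\pm i\psi_1$, and so (T1), (T3) and (T5) imply (B).
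\end{remark}

Theorem A is the case $\ptt_1=\ptt_2=0$ of the next statement.

\begin{corollary}\label{co:harmonic}
Let $h:\Ncal\to\R^{N-2}$ be a non-constant harmonic map, $\Hgot$ a holomorphic quadratic differential on $\Ncal$, and $\ptt_1,\ptt_2:H_1(\Ncal,\Z)\to\R$ homomorphisms, both zero if $\Hgot=Q_h$. Then there is a weakly complete harmonic map $X=(X_1,X_2,h):\Ncal\to\R^N$ with $Q_X=\Hgot$ and $\ptt_X=(\ptt_1,\ptt_2,\ptt_h)$. If $h$ is full, $X$ may be taken full.
\end{corollary}

\begin{proof}
In a coordinate disc $\{|z|<3\}$ let $M=\{|z|\leq1\}$ and $\eta=dz/(z-2)$. Apply Theorem \ref{th:main} with
\[
\Theta=\Hgot-Q_h,\quad \Ical=\Gamma_h,\quad \ftt=i(\ptt_1,\ptt_2),\quad \Phi=\Big(\frac12\Big(\eta+\frac{\Theta}{\eta}\Big),\ \frac i2\Big(\eta-\frac{\Theta}{\eta}\Big)\Big).
\]
If $\Theta\equiv0$, then (B) holds with $\kappa=i$. The periods of $\Psi$ are imaginary, so $X_j=2\re\int\psi_j$, $j=1,2$, are well defined harmonic functions with $\partial X_j=\psi_j$. Properties (T2) and (T3) give $Q_X$ and $\ptt_X$. Since $\Phi$ has no zeros in $M$, (T4) gives weak completeness.

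Every non-trivial real combination of $\phi_1$ and $\phi_2$ has a pole at $z=2$. So if $h$ is full, the components of $(\Phi,\partial h)$ are linearly independent over $\R$ on $M$. By (T1) we can arrange the same for $(\Psi,\partial h)$.
\end{proof}

\begin{corollary}\label{co:minimal}
Let $h:\Ncal\to\R^{N-2}$ be a non-constant harmonic map and $\ptt_1,\ptt_2:H_1(\Ncal,\Z)\to\R$ homomorphisms, both zero if $Q_h=0$. Then there is a complete conformal minimal immersion $(X_1,X_2,h):\Ncal\to\R^N$ with flux $(\ptt_1,\ptt_2,\ptt_h)$. It may be taken full if $h$ is full.
\end{corollary}

\begin{proof}
This is the case $\Hgot=0$ of Corollary \ref{co:harmonic}.
\end{proof}

\end{document}
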